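\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\def\C{\mathbb C}\def\Z{\mathbb Z}\def\Q{\mathbb Q}
\def\F{\mathbb F}\def\K{\mathbb K}\def\A{\mathbb A}
\def\gl{\mathfrak{gl}}\def\mm{\mathfrak m}
\def\cB{\mathcal B}\def\cO{\mathcal O}\def\cN{\mathcal N}\def\cD{\mathcal D}
\def\bD{\mathbf D}\def\der{\partial}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Wr}{Wr}\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sing}{Sing}\DeclareMathOperator{\cdet}{cdet}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\tr}{tr}

\title{Inverse Pseudo-Differential Operators and the Bethe Ansatz\\
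for the Gaudin Model in Complex Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find all relations in the Bethe algebra of the Gaudin model in Deligne's category $\operatorname{Rep}(GL_t)$, for an arbitrary tensor product of simple objects, arbitrary distinct marked points, and every $t\in\C\setminus\Z$. This algebra is the algebra of functions on the scheme of Fuchsian pseudo-differential operators $D$ of order $t$ with prescribed leading parts and with prescribed bounds on the poles of $D$ and $D^{-1}$. It is a Frobenius algebra, and its joint eigenspaces on the multiplicity space are one-dimensional. Feigin, Rybnikov, and Uvarov described the relations under a restriction on the simple objects and for all but finitely many $t$, and left the general case open. We also characterize the eigenvalues of the model without reference to highest weights, and prove that they are real if $t$ and the marked points are real and $|t|>d-2$, where $d$ is the total number of boxes.
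\end{abstract}

\section{Introduction}

{\bf 1.1.}~Fix distinct complex numbers $z_1,\dots,z_m$. Let $\mathcal L(u)$ be the $n\times n$ matrix with entries $\sum_a E_{ij}^{(a)}/(u-z_a)$, where $E_{ij}^{(a)}$ are the standard generators of the $a$-th factor of $U(\gl_n)^{\otimes m}$, and write $\der={\rm d}/{\rm d}u$. The coefficients of the column determinant
\begin{equation}\label{cdet}
\bD=\cdet(\der-\mathcal L(u))=\der^n+\sum_{i=1}^nB_i(u)\der^{n-i}
\end{equation}
generate a commutative algebra, the Bethe algebra of the Gaudin model \cite{FFR,Tal}. On a joint eigenvector, $\bD$ becomes a scalar differential operator. The Bethe ansatz conjecture, in the form proposed in~\cite{FFR}, says that this identifies the singular joint eigenvectors in a tensor product of finite-dimensional irreducible modules with the Fuchsian operators that have prescribed exponents and no monodromy. Mukhin, Tarasov, and Varchenko \cite{MTV2} proved this for $\gl_n$, together with a description of all relations in the Bethe algebra. Rybnikov \cite{Ryb} proved it for all semisimple Lie algebras.

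{\bf 1.2.}~Deligne's category $\cD_t=\operatorname{Rep}(GL_t)$ is defined for every $t\in\C$. If $t\notin\Z$, it is semisimple, and its simple objects $X_\beta$ are labeled by bipartitions $\beta=(\lambda,\mu)$, see \cite{CW,Del}. Feigin, Rybnikov, and Uvarov \cite{FRU} constructed a Bethe algebra
\[
\cB_t\subset\End(X),\qquad X=X_{\beta^{(1)}}\otimes\dots\otimes X_{\beta^{(m)}}.
\]
It is generated by the coefficients of a pseudo-differential operator $\bD$ of order $t$. Another construction of these Hamiltonians, from the center at the critical level, was given by Riesen \cite{Rie}.

An operator of order $t$ has no $t$-dimensional space of solutions, so even to state the Bethe ansatz conjecture in $\cD_t$, one has to say what ``no monodromy'' means. In \cite{FRU}, no-monodromy conditions are obtained by interpolation for the bipartitions that satisfy a certain restriction. It is proved there that these conditions generate the relations in $\cB_t$ for all but finitely many $t$. The construction of the conditions for arbitrary bipartitions is left open in \cite[Section~1.3]{FRU}. We solve this problem, and show that no non-integer value of $t$ is exceptional.

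{\bf 1.3.}~Our conditions involve the operator together with its inverse. Let $\beta^{(a)}=(\lambda,\mu)$ and $x=u-z_a$, and let $\lambda'$, $\mu'$ be the conjugate partitions. We prescribe the leading part of a Fuchsian operator $D$ at $z_a$, and require that
\begin{equation}\label{intro}
x^{\lambda'_1}\,D\,x^{\mu'_1}\qquad\text{and}\qquad x^{\mu_1}\,D^{-1}\,x^{\lambda_1}
\end{equation}
have no poles at $z_a$. Let $\cO_t$ be the algebra of functions on the scheme of operators that satisfy these conditions for all $a$. Our main result, Theorem~\ref{main}, states that $\cO_t\cong\cB_t$ for every $t\notin\Z$.

For $t=n$, the second condition in \eqref{intro} implies that a conjugate of $D$ divides a power of $\der$. The use of such quotients of operators with constant coefficients, and their relation to inversion and to conjugation of partitions, is due to Tarasov and Uvarov \cite{TU}, see also \cite{U}. Conditions of the form \eqref{intro}, with one factor in each product, define the quasi-regular operators of Sato \cite{SS}.

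{\bf 1.4.}~Interpolation from large integers cannot exclude a given algebraic value of $t$. We use instead a prime $p$ modulo which $t$ is congruent to an integer $n$. The idea of reaching non-integer rank through positive characteristic goes back to Deligne and Harman \cite{Har}. We then need to know that the joint eigenspaces of the $\gl_n$ Gaudin model modulo $p$ are one-dimensional, provided only that $n$ and $p-n$ are large. The proof in \cite{MTV2} realizes the irreducible modules in tensor powers of the vector representation, and in our case the degrees of these powers may exceed $p$.

We keep the given modules and add a bounded number of auxiliary points carrying the determinant representation. This makes the Schubert conditions at $z_1,\dots,z_m,\infty$ transversal. We then split each auxiliary point into $n$ points, using symmetric vector-valued functions as in \cite{MTV2}. The Bethe algebra of the resulting family is locally a regular ring, and the statement about eigenspaces follows from the Auslander--Buchsbaum formula. For $\mathfrak{sl}_2$, the Gaudin model modulo $p$ was considered earlier by Varchenko \cite{Var}.

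\medskip
{\bf 1.5.~Summary of the results.} Let $t\notin\Z$.
\begin{enumerate}\itemsep=0pt
\item For all bipartitions and all distinct $z_1,\dots,z_m$, we have $\cO_t\cong\cB_t$. The algebra $\cB_t$ is Frobenius, and the multiplicity space of $X$ is its regular representation (Theorem~\ref{main}). In particular, the Bethe subalgebra of the walled Brauer algebra is maximal commutative. The corresponding statement for the symmetric group is proved in \cite{MTV3}.
\item Up to conjugation by rational functions, the eigenvalues of $\bD$ are exactly the monic operators $D$ with a regular singularity at infinity such that $FDF$ and $FD^{-1}F$ have polynomial coefficients for some nonzero polynomial $F$ (Theorem~\ref{class}).
\item If $t,z_1,\dots,z_m$ are real and $|t|>d-2$, where $d$ is the total number of boxes of the bipartitions, then the spectrum of $\cB_t$ is simple, and all the operators in question are real (Theorem~\ref{real}).
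\end{enumerate}

{\bf 1.6.~Plan of the paper.} Section~\ref{s2} introduces the no-monodromy conditions. In Section~\ref{s3}, we recall the algebra $\cB_t$ and state the main theorem. Section~\ref{s4} relates operators of integer order to Schubert cells, in characteristic zero and in characteristic $p$. The Gaudin model modulo $p$ is studied in Section~\ref{s5}. The three results above are proved in Section~\ref{s6}. Appendix~\ref{app} contains the formulas for Wronskians that we need.

\section{Pseudo-differential operators without monodromy}\label{s2}

\subsection{Operators over a ring}

Let $S$ be a commutative ring with elements $z_1,\dots,z_m$, $m\ge1$, whose pairwise differences are invertible. Put $x_a=u-z_a$. Every element $f$ of $S\big[u,x_1^{-1},\dots,x_m^{-1}\big]$ has expansions in $S((x_a))$ and in $S((u^{-1}))$. Define the divided derivatives of $f$ by $f(u+v)=\sum_jf^{[j]}(u)v^j$.

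For $t\in S$, an \emph{operator of order $t$} is a formal series $D=\sum_{i\ge0}b_i\der^{t-i}$ with coefficients in this ring. More precisely, it is the pair formed by $t$ and the sequence $(b_i)$. The product of $D$ and $\sum_l\tilde b_l\der^{\tilde t-l}$ is the operator $\sum_rc_r\der^{t+\tilde t-r}$, where
\begin{equation}\label{product}
c_r=\sum_{i+j+l=r}(t-i)(t-i-1)\cdots(t-i-j+1)\,b_i\,\tilde b_l^{[j]}.
\end{equation}
This is the usual Leibniz rule, written without denominators. It is associative and commutes with homomorphisms of the ring $S$. An operator is \emph{monic} if $b_0=1$. A monic operator has a monic inverse of order $-t$.

A monic operator is \emph{Fuchsian at $z_a$} if $b_i\in x_a^{-i}S[[x_a]]$ for all $i$, and \emph{Fuchsian at infinity} if $b_i\in u^{-i}S[[u^{-1}]]$ for all $i$. By \eqref{product}, each of these properties is preserved under inversion and under conjugation by powers of $x_1,\dots,x_m$. We call $D$ \emph{Fuchsian} if it is Fuchsian at $z_1,\dots,z_m,\infty$. In this case,
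\begin{equation}\label{partial}
b_i=\sum_{a=1}^m\sum_{j=1}^ib_{ij}^{(a)}x_a^{-j},\qquad i\ge1,
\end{equation}
and the \emph{leading part} of $D$ at $z_a$ is $\der^t+\sum_{i\ge1}b_{ii}^{(a)}x_a^{-i}\der^{t-i}$.

\subsection{Operators with the data $(\bar z,\bar\beta)$}

Let $\beta=(\lambda,\mu)$ be a bipartition. Put $|\beta|=|\lambda|+|\mu|$, $l=\lambda'_1$, and $k=\mu'_1$. For $n\ge k+l$, define a $\gl_n$-weight by
\[
\nu_n(\beta)=(\lambda_1,\dots,\lambda_l,0,\dots,0,-\mu_k,\dots,-\mu_1).
\]
Introduce the monic operator
\[
\Theta_t^\beta(x)=x^{-l}\cdot\prod_{i=1}^l(x\der+i-l-\lambda_i)\cdot\der^{t-k-l}\cdot\prod_{j=1}^k(x\der+k+1-j+\mu_j)\cdot x^{-k}.
\]
It has the form $\sum_i\theta_i(t)x^{-i}\der^{t-i}$, where the $\theta_i$ are polynomials with integer coefficients. For an integer $n\ge k+l$ and $\nu=\nu_n(\beta)$, applying the factors one after another gives
\begin{equation}\label{model}
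\Theta_n^\beta(x)\,x^\sigma=\prod_{i=1}^n(\sigma-\nu_i-n+i)\,x^{\sigma-n}.
\end{equation}

Fix a sequence $\bar\beta$ of bipartitions $\beta^{(a)}=\big(\lambda^{(a)},\mu^{(a)}\big)$, $a=1,\dots,m$. Put $d=\sum_a\big|\beta^{(a)}\big|$ and
\begin{equation}\label{PQ}
P=\prod_ax_a^{(\lambda^{(a)})'_1},\qquad Q=\prod_ax_a^{(\mu^{(a)})'_1},\qquad
\check P=\prod_ax_a^{\lambda^{(a)}_1},\qquad \check Q=\prod_ax_a^{\mu^{(a)}_1}.
\end{equation}
The polynomials $PQ$ and $\check P\check Q$ have degree at most $d$. We say that a Fuchsian operator $D$ of order $t$ \emph{has the data $(\bar z,\bar\beta)$} if the following conditions hold.
\begin{enumerate}\itemsep=0pt
\item[(M1)] For each $a$, the leading part of $D$ at $z_a$ is $\Theta_t^{\beta^{(a)}}(x_a)$.
\item[(M2)] The coefficients of $L=PDQ$ are polynomials in $u$.
\item[(M3)] The coefficients of $\check L=\check QD^{-1}\check P$ are polynomials in $u$.
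\end{enumerate}
These conditions, and the condition of being Fuchsian at infinity, are polynomial equations for the elements $b_{ij}^{(a)}$. The coefficients of the equations lie in the ring $S_0=\Z\big[t,z_a,(z_a-z_{a'})^{-1}\big]\subset S$.

\begin{lem}\label{finite}
Let $D$ have the data $(\bar z,\bar\beta)$. Then
\[
L=\sum_{i=0}^dl_i(u)\der^{t-i},\qquad \check L=\sum_{i=0}^d\check l_i(u)\der^{-t-i},\qquad \deg l_i,\ \deg\check l_i\le d-i.
\]
All the elements $b_{ij}^{(a)}$ belong to the $S_0$-algebra generated by those with $i\le d$.
\end{lem}
\begin{proof}
Both $D$ and $D^{-1}$ are Fuchsian at infinity. Hence the $i$-th coefficients of $L$ and $\check L$ lie in $u^{d-i}S[[u^{-1}]]$, and they are polynomials by assumption. This proves the first statement. The second one holds because $L$ is determined by $b_1,\dots,b_d$, and $D=P^{-1}LQ^{-1}$.
\end{proof}

Now let $t,z_1,\dots,z_m\in\C$. Denote by $\cO_t=\cO_t(\bar z,\bar\beta)$ the commutative $\C$-algebra with generators $b_{ij}^{(a)}$, $1\le j\le i$, $1\le a\le m$, and with the relations saying that the operator given by \eqref{partial} is Fuchsian and satisfies (M1)--(M3). By Lemma~\ref{finite}, this algebra is finitely generated.

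\begin{exmp}
Let $m=2$, $\beta^{(1)}=((1),\varnothing)$, and $\beta^{(2)}=(\varnothing,(1))$. Conditions (M1) and (M2) express $D$ through one parameter $\rho$:
\[
b_1=\frac1{x_2}-\frac1{x_1},\qquad b_2=\frac{t-1-\rho}{x_1x_2}-\frac{t-1}{x_2^2},\qquad b_{i+1}=-\frac{(t-i)b_i}{x_2},\quad i\ge2.
\]
The vanishing of the coefficient of $\der^{-t-4}$ in $\check L=x_2D^{-1}x_1$ gives $\rho(\rho-t)=0$. The two roots correspond to the trivial and the adjoint summands of the tensor product.
\end{exmp}

\section{Bethe algebra in Deligne's category}\label{s3}

\subsection{Simple objects and multiplicity spaces}\label{s31}

We refer to \cite{CW,Del} for the category $\cD_t$. It is generated by an object $V$ and its dual $V^*$. Morphisms between tensor products of these objects are linear combinations of walled Brauer diagrams, and a closed loop is replaced by $t$. The definition makes sense over any $\Z[\tau]$-algebra, with $\tau$ as the value of a loop. Write $*$ for the anti-involution that reflects diagrams in a horizontal line. For $\tau=n$, there is a tensor functor sending $V$ to the vector representation of $\gl_n$. It is injective on $\End(V^{\otimes r}\otimes V^{*\otimes s})$ if $n\ge r+s$, and it sends $*$ to the transposition of matrices.

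Put $T_\beta=V^{\otimes|\lambda|}\otimes V^{*\otimes|\mu|}$. Let $I\subset\End(T_\beta)$ be the ideal spanned by the diagrams that are not permutations. For every non-integer value of $\tau$, the algebra $\End(T_\beta)$ is semisimple. Thus the linear equations $\varepsilon\in1+I$, $I\varepsilon=0$ have a unique solution, the projector onto traceless tensors. Consequently, the coefficients of $\varepsilon$ belong to $\Q(\tau)$ and have poles only at integers. Let $e_\beta$ be the product of $\varepsilon$ and Young's seminormal idempotents for two fixed tableaux of shapes $\lambda$ and $\mu$. Then $e_\beta^*=e_\beta$, and $X_\beta$ is the image of $e_\beta$. For $\tau=n\ge|\beta|$, the image of $e_\beta$ is the irreducible $\gl_n$-module $L_{\nu_n(\beta)}$ of highest weight $\nu_n(\beta)$.

Fix $t\notin\Z$. Put $T=\bigotimes_aT_{\beta^{(a)}}$, $X=\bigotimes_aX_{\beta^{(a)}}$, and
\[
M=\bigoplus_\gamma M_\gamma,\qquad M_\gamma=\Hom(X_\gamma,X).
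\]
Only bipartitions with $|\gamma|\le d$ occur here. We call $M$ the \emph{multiplicity space}. The algebra $\End(X)$ acts on it faithfully, and $\dim M$ is the number of simple summands of $X$.

Choose bases of the spaces $M_\gamma$ among the images of diagrams. They define a morphism
\begin{equation}\label{decomp}
\bigoplus_\gamma X_\gamma^{\oplus\dim M_\gamma}\longrightarrow X
\end{equation}
over the local ring of $\Q[\tau]$ at $t$. It is an isomorphism at $\tau=t$, hence also over this local ring. Therefore, there is $f\in\Z[\tau]$ with $f(t)\ne0$ such that over the ring $\A=\Z[\tau,1/f]$, all $e_\gamma$ with $|\gamma|\le d$ are defined, the morphism \eqref{decomp} is an isomorphism, and $\Hom(X_\gamma,X_{\gamma'})$ is $\A$ for $\gamma=\gamma'$ and zero otherwise. We obtain a free $\A$-module $M_\A$ that specializes to $M$ at $\tau=t$.

\subsection{The Bethe algebra and its relations}\label{s32}

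The function $B_i(u)$ in \eqref{cdet} is the coefficient of $\der^0$ in
\[
\tr\big(A_i(\der-\mathcal L_1(u))\cdots(\der-\mathcal L_i(u))\big),
\]
where $A_i$ is the antisymmetrizing projector on $(\C^n)^{\otimes i}$, see \cite{CF} and \cite[Section~3]{FRU}. Hence its partial fraction coefficients $B_{ij}^{(a)}$ act on $T$ by linear combinations of diagrams with coefficients in $\Q\big[n,(z_a-z_{a'})^{-1}\big]$. Replacing $n$ by $\tau$, we get elements $B_{ij}^{(a)}\in\End(T)$, $1\le j\le i$. They commute with each other and with $\bigotimes_ae_{\beta^{(a)}}$, and they are fixed by $*$. Indeed, all of this holds for large integers $n$, see \cite{MTV1,Tal}. Multiplying $f$ by an integer, we may assume that the matrices of $B_{ij}^{(a)}$, $i\le d$, on $M_\A$ have entries in $\A\big[(z_a-z_{a'})^{-1}\big]$.

Following \cite{FRU}, define the \emph{Bethe algebra} $\cB_t=\cB_t(\bar z,\bar\beta)$ as the subalgebra of $\End(X)$ generated by all $B_{ij}^{(a)}$ at $\tau=t$, and put
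\[
\bD=\der^t+\sum_{i,j,a}B_{ij}^{(a)}x_a^{-j}\der^{t-i}.
\]
On a joint eigenvector in $M$, this operator becomes a scalar operator, called an \emph{eigenvalue} of $\bD$.

\begin{thm}\label{main}
Let $t\in\C\setminus\Z$, let $z_1,\dots,z_m$ be distinct complex numbers, and let $\bar\beta$ be any sequence of bipartitions. Then the following holds.
\begin{enumerate}\itemsep=0pt
\item[$1.$] The assignment $b_{ij}^{(a)}\mapsto B_{ij}^{(a)}$ defines an isomorphism $\cO_t\to\cB_t$.
\item[$2.$] The space $M$ is a free $\cB_t$-module of rank one. The algebra $\cB_t$ is Frobenius, and it is a maximal commutative subalgebra of $\End(X)$.
\item[$3.$] Every joint eigenspace of $\cB_t$ in $M$ is one-dimensional. Taking the eigenvalue of $\bD$ gives a bijection between these eigenspaces and the operators of order $t$ with the data $(\bar z,\bar\beta)$.
\end{enumerate}
\end{thm}

The proof is given in Section~\ref{s61}. The case $d=0$ is trivial, so we assume that $d\ge1$.

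\begin{rem}
The assumption on $t$ cannot simply be dropped. Take $t=0$, $m=1$, and $\beta=((1),(1))$. The indecomposable object of $\cD_0$ labeled by $\beta$ is $V\otimes V^*$, and $B_{22}^{(1)}$ acts on it as the contraction diagram, which is a nonzero nilpotent. On the other hand, for $m=1$, a Fuchsian operator equals its leading part, so $\dim\cO_0\le1$.
\end{rem}

\section{Operators of integer order and spaces of polynomials}\label{s4}

\subsection{Schubert cells}

Fix integers $N\ge n\ge1$. In this section, $N!$ is invertible in all rings. Let $\Gr(n,N)$ be the Grassmannian whose $S$-points are the direct summands of rank $n$ of the module $S[u]_{<N}$ of polynomials of degree less than $N$. For a partition $\kappa$ with at most $n$ parts and with $\kappa_1\le N-n$, put
\[
\epsilon_i(\kappa)=\kappa_i+n-i,\qquad i=1,\dots,n.
\]
The Schubert cell $\Omega_\kappa(z)$ consists of the submodules with a basis of the form $(u-z)^{\epsilon_i(\kappa)}+(\text{higher powers of }u-z)$. The cell $\Omega_\kappa(\infty)$ consists of those with a basis of the form $u^{\epsilon_i(\kappa)}+(\text{lower powers of }u)$. The numbers $\epsilon_i(\kappa)$ are called the \emph{exponents} at the point in question. Both cells are affine spaces. The first has codimension $|\kappa|$, and the second has dimension $|\kappa|$.

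Let $W\in\Omega_\kappa(\infty)(S)$. By \eqref{A1}, the Wronskian of a basis of $W$ is a unit times a monic polynomial $\Wr_W$ of degree $|\kappa|$. If also $W\in\Omega_\eta(z)(S)$, then $\Wr_W$ is the product of $(u-z)^{|\eta|}$ and a polynomial whose value at $z$ is a unit. Let $D_W$ be the \emph{fundamental operator} of $W$, that is, the monic differential operator of order $n$ that annihilates $W$.

Given partitions $\kappa^{(1)},\dots,\kappa^{(m)}$ and $\kappa$ with $|\kappa|=\sum_a\big|\kappa^{(a)}\big|$, consider the scheme-theoretic intersection
\[
Y_\kappa=\Omega_\kappa(\infty)\cap\Omega_{\kappa^{(1)}}(z_1)\cap\dots\cap\Omega_{\kappa^{(m)}}(z_m).
\]
The next lemma is due to Eisenbud and Harris \cite{EH}. We recall the argument, since we need it in positive characteristic.

\begin{lem}\label{EH}
Over an algebraically closed field of characteristic $0$ or $p>N$, the scheme $Y_\kappa$ is finite. Its length is the multiplicity of $L_\kappa$ in the $\gl_n(\C)$-module $\bigotimes_aL_{\kappa^{(a)}}$. The map $W\mapsto\Wr_W$ on $\Omega_\kappa(\infty)$ has finite fibers.
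\end{lem}
\begin{proof}
Counting the zeros of $\Wr_W$, we see that Schubert cells at distinct points do not intersect if the sum of their codimensions exceeds $\dim\Gr(n,N)$. Hence $Y_\kappa$ is also the intersection of the closures of the cells, and it misses the ample Schubert divisor at any additional point. So $Y_\kappa$ is finite. Since the cells are smooth, its length is the intersection number of the Schubert classes, which is the stated multiplicity. As a set, a fiber of the map $W\mapsto\Wr_W$ is a finite union of intersections of this kind.
\end{proof}

Write $\Sing_\kappa$ for the space of singular vectors of weight $\kappa$. The following theorem is proved over $\C$ in \cite[Sections~5 and~6]{MTV2}. It extends to other fields of characteristic zero by the Lefschetz principle.

\begin{thm}\label{MTV}
Let $\K$ be an algebraically closed field of characteristic zero, and let $z_1,\dots,z_m\in\K$ be distinct. Let $\cB$ be the image of the Bethe algebra in the endomorphisms of $\Sing_\kappa\bigotimes_aL_{\kappa^{(a)}}$. Then this space is a free $\cB$-module of rank one. There is an isomorphism $\K[Y_\kappa]\to\cB$ that sends the fundamental operator of the tautological space to $\bD$.
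\end{thm}

\subsection{Poles of the fundamental operator and of its inverse}

Write $(c^n)$ for the weight $(c,\dots,c)$.

\begin{prop}\label{forward}
Suppose that $\kappa^{(a)}=\nu_n\big(\beta^{(a)}\big)+(c_a^n)$ with $c_a\in\Z$, and put $\phi=\prod_ax_a^{c_a}$. Then for any $W\in Y_\kappa(S)$, the operator $D=\phi^{-1}D_W\phi$ has the data $(\bar z,\bar\beta)$.
\end{prop}
\begin{proof}
We have $\Wr_W=\prod_ax_a^{|\kappa^{(a)}|}$, so the coefficients of $D$ lie in $S\big[u,x_1^{-1},\dots,x_m^{-1}\big]$. By Appendix~\ref{app}, the operator $D$ is Fuchsian. Fix $a$, and write $x=x_a$, $\beta^{(a)}=(\lambda,\mu)$, $l=\lambda'_1$, $k=\mu'_1$, and $\nu=\nu_n\big(\beta^{(a)}\big)$. The operator $D$ annihilates series
\[
f_i\in x^{\sigma_i}(1+xS[[x]]),\qquad \sigma_i=\nu_i+n-i,\qquad i=1,\dots,n.
\]
Thus its indicial polynomial is $\prod_i(\sigma-\sigma_i)$, and (M1) follows from \eqref{model}.

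The numbers $k,k+1,\dots,n-l-1$ are among the $\sigma_i$. Hence every element of $x^kS[[x]]$ is the sum of a linear combination of the $f_i$ and an element of $x^{n-l}S[[x]]$. Since $D$ is Fuchsian, it maps the latter module to $x^{-l}S[[x]]$. So $x^lDx^k$ preserves $S[[x]]$. Applying this operator successively to $1,x,\dots,x^n$, we find that its coefficients lie in $S[[x]]$. This proves (M2).

By \eqref{A2}, we have $D^{-1}=\sum_if_i\,\der^{-1}g_i$ with $g_i\in x^{n-1-\sigma_i}S[[x]]$. Since $\sigma_i\ge-\mu_1$ and $n-1-\sigma_i\ge-\lambda_1$, the operator $x^{\mu_1}D^{-1}x^{\lambda_1}$ has no poles at $z_a$. This proves (M3).
\end{proof}

Unless stated otherwise, from now on we take $n\ge d$, $N=n+d$, and
\begin{equation}\label{kappa}
\kappa^{(a)}=\nu_n\big(\beta^{(a)}\big)+\big(\mu_1^{(a)},\dots,\mu_1^{(a)}\big).
\end{equation}
Passing from the weights $\nu_n\big(\beta^{(a)}\big)$ to the partitions $\kappa^{(a)}$ adds the logarithmic derivative of $\check Q$ to $\mathcal L(u)$. It therefore replaces $\bD$ by $\check Q\bD\check Q^{-1}$ and does not change the Bethe algebra. Every highest weight $\kappa$ of $\bigotimes_aL_{\kappa^{(a)}}$ satisfies $\kappa_1\le\sum_a\kappa^{(a)}_1\le d$.

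\begin{cor}\label{surj}
For $t\notin\Z$, the assignment $b_{ij}^{(a)}\mapsto B_{ij}^{(a)}$ defines a surjective homomorphism $\cO_t\to\cB_t$.
\end{cor}
\begin{proof}
Evaluate a defining relation of $\cO_\tau$ at the elements $B_{ij}^{(a)}$ and multiply the result by $\bigotimes_ae_{\beta^{(a)}}$. We get an element of $\End(T)$ whose coefficients are rational in $\tau$ and regular at $t$. By Theorem~\ref{MTV} and Proposition~\ref{forward}, it vanishes at all large integers. Hence it is zero.
\end{proof}

\subsection{The inverse operator and polynomial solutions}

Let $D$ have order $n$ and the data $(\bar z,\bar\beta)$. By Lemma~\ref{finite}, $\der^N\check L$ is a differential operator, and
\[
\der^N=\big(\der^N\check L\check P^{-1}\check Q^{-1}\big)\big(\check QD\check Q^{-1}\big).
\]
The first factor is a quotient differential operator of the kind studied in \cite{TU}. In characteristic zero, this factorization shows that all solutions of $\check QD\check Q^{-1}$ are polynomials. We will write the solutions explicitly in terms of $\check L$, in a way that works in characteristic $p$ as well.

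\begin{lem}\label{recursion}
Let $D$ be a monic differential operator of order $n$ which is Fuchsian at a point $z\in S\cup\{\infty\}$, and let $I$ be its indicial polynomial there. Suppose that $D$ annihilates $W\in\Gr(n,N)(S)$, and that $I(j)$ is a unit for all integers $0\le j<N$ different from $\epsilon_1(\kappa),\dots,\epsilon_n(\kappa)$. Then $W\in\Omega_\kappa(z)(S)$.
\end{lem}
\begin{proof}
Let $z$ be finite, and let $w=\sum_jw_j(u-z)^j\in W$. The equation $Dw=0$ expresses $I(j)w_j$ as a linear combination of the $w_{j'}$ with $j'<j$. Hence the map $W\to S^n$, $w\mapsto(w_{\epsilon_i(\kappa)})_{i=1}^n$, is injective modulo every maximal ideal of $S$. So it is an isomorphism. By the same recursion, the preimage of the standard basis has the required form. At infinity, the recursion runs in decreasing powers of $u$.
\end{proof}

\begin{prop}\label{backward}
Let $n\ge h\ge1$ and $N=n+h$. Let $\F$ be an algebraically closed field of characteristic $0$ or $p>N$, let $z_1,\dots,z_m\in\F$ be distinct, and let $S$ be a finite-dimensional local $\F$-algebra. Let $D$ be a monic operator of order $n$ over $S$, Fuchsian at infinity.
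\begin{enumerate}\itemsep=0pt
\item[$1.$] Suppose that {\rm(M2)} and {\rm(M3)} hold for some polynomials $P$, $Q$, $\check P$, $\check Q$ that are products of powers of the $x_a$, with $\deg PQ\le h$ and $\deg\check P\check Q\le h$. Then $\check QD\check Q^{-1}=D_W$ for some $\kappa$ and some $W\in\Omega_\kappa(\infty)(S)$. The image of $\Wr_W$ in $\F[u]$ has no roots other than $z_1,\dots,z_m$.
\item[$2.$] Suppose that $D$ has the data $(\bar z,\bar\beta)$, and use $h=d$, \eqref{PQ}, and \eqref{kappa}. Then $|\kappa|=\sum_a\big|\kappa^{(a)}\big|$ and $W\in Y_\kappa(S)$.
\end{enumerate}
\end{prop}
\begin{proof}
As in Lemma~\ref{finite}, we have $L=\sum_{i\le h}l_i\der^{n-i}$ and $\check L=\sum_{i\le h}\check l_i\der^{-n-i}$ with $\deg\check l_i\le h-i$. Since $n\ge h$, the operator $L$ is differential. Hence so are $D$ and $\widetilde D=\check QD\check Q^{-1}$. Set
\[
G(u,v)=\sum_{i=0}^h\check l_i(u)\,\frac{(u-v)^{n+i-1}}{(n+i-1)!}.
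\]
This polynomial has degree less than $N$ in $u$. Consider the map that sends $b(u)\der^{-j}$ to $b(u)(u-v)^{j-1}/(j-1)!$ for $1\le j\le N$, and sends differential operators to zero. It commutes with the left action of $\der$ and of functions of $u$, and it sends $\check L$ to $G$. Since $\widetilde D\check L=\check Q\check P$ is a differential operator, we get $\widetilde DG=0$.

Choose $u_0\in\F$ different from all $z_a$. Then $\check l_0(u_0)\ne0$. For $0\le j<n$, the coefficient of $(v-u_0)^j$ in $G$ equals a unit times $(u-u_0)^{n-1-j}$ plus higher powers of $u-u_0$. These $n$ coefficients span a point $W\in\Gr(n,N)(S)$ annihilated by $\widetilde D$.

The reduction of $W$ modulo the maximal ideal of $S$ lies in some cell $\Omega_\kappa(\infty)$. The numbers $\epsilon_i(\kappa)$ are distinct in $\F$, so they are all the roots of the reduced indicial polynomial of $\widetilde D$ at infinity. By Lemma~\ref{recursion}, $W\in\Omega_\kappa(\infty)(S)$. Thus $\widetilde D=D_W$. At a point $z\in\F$ different from all $z_a$, the indicial polynomial is $\sigma(\sigma-1)\cdots(\sigma-n+1)$. The same lemma gives $W\in\Omega_\varnothing(z)(S)$, so $\Wr_W(z)$ is a unit. This proves part~1.

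In the situation of part~2, condition (M1) and formula \eqref{model} show that the indicial polynomial of $\widetilde D$ at $z_a$ is $\prod_i\big(\sigma-\epsilon_i\big(\kappa^{(a)}\big)\big)$. Hence $W\in\Omega_{\kappa^{(a)}}(z_a)(S)$. Counting the roots of the reduced Wronskian, we get $|\kappa|=\sum_a\big|\kappa^{(a)}\big|$.
\end{proof}

Thus, for an integer $t=n\ge d$, conditions (M1)--(M3) describe exactly the Fuchsian differential operators with the prescribed exponents and without monodromy.

\section{Gaudin model modulo $p$}\label{s5}

In this section, $\F$ is the algebraic closure of $\F_p$.

\subsection{Base points and transversality}

\begin{lem}\label{transversal}
Let $b$, $c$ be positive integers such that $(m+1)b\le N$, $mb\le c$, and $N+c<p$. Let $W\in\Gr(n,N)(\F)$. Suppose that at each of the points $z_1,\dots,z_m,\infty$, all integers $j$ with $b\le j<N-b$ are exponents of $W$. Let $g\in\F[u]$ have degree $c$ and not vanish at $z_1,\dots,z_m$. Then the Schubert cells at $z_1,\dots,z_m,\infty$ in $\Gr(n,N+c)$ that contain $gW$ are transversal at $gW$.
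\end{lem}
\begin{proof}
Put $E=\F[u]_{<N+c}$ and $z_0=\infty$. We regard polynomials as binary forms of the appropriate degree. Then multiplication by $g$ from $\F[u]_{<N}$ to $E$ preserves the order of vanishing at each of $z_0,\dots,z_m$. The interval $b\le j<N-b$ is invariant under $j\mapsto N-1-j$, so the assumption at $z_0$ can also be read in terms of orders of vanishing.

Let $J_a^r\subset E^*$ be the annihilator of the forms that vanish to order at least $r$ at $z_a$. Since $N+mb\le\dim E$, Hermite interpolation shows that for every $a$,
\begin{equation}\label{direct}
\text{the sum}\quad J_a^N+\sum_{a'\ne a}J_{a'}^b\quad\text{is direct.}
\end{equation}
Let $F_a\subset\F[u]_{<N}$ consist of the forms that vanish to order at least $N-b$ at $z_a$. The apolarity pairing $\sum_i(-1)^if_1^{(i)}f_2^{(N-1-i)}$ on $\F[u]_{<N}$ is nondegenerate, because $p>N$. It identifies $F_a$ with the annihilator of the forms that vanish to order at least $b$ at $z_a$. Since $(m+1)b\le N$, Hermite interpolation shows that the sum of the spaces $F_a$ is direct. So is the sum of the spaces $gF_a\subset E$.

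Fix $a$. Choose a basis $v_0,\dots,v_{N+c-1}$ of $E$ such that $v_j$ has order $j$ at $z_a$, and $gW$ is spanned by the $v_j$ with $j$ in some set $K_a$. The conormal space of the Schubert cell at $z_a$ is the subspace of $E\otimes E^*$ spanned by the tensors
\[
v_j\otimes v_i^*,\qquad j\in K_a,\quad i\notin K_a,\quad i<j.
\]
Here $j<N$ and $v_i^*\in J_a^{i+1}$. By assumption, either $i<b$ or $i\ge N-b$. In the second case, $v_j\in gF_a$. Choose a complement $J'_a$ of $J_a^b$ in $J_a^N$. We conclude that the conormal space is contained in
\[
\big(E\otimes J_a^b\big)\oplus\big(gF_a\otimes J'_a\big).
\]

Suppose that $\sum_a(\xi_a+\eta_a)=0$, where $\xi_a\in E\otimes J_a^b$ and $\eta_a\in gF_a\otimes J'_a$. Reduce the second tensor factor modulo $J=\bigoplus_aJ_a^b$. Since the spaces $gF_a$ are independent, the reduction of each $\eta_a$ is zero. By \eqref{direct}, $J'_a\cap J=0$, so $\eta_a=0$. Then \eqref{direct} gives $\xi_a=0$. Thus the conormal spaces are linearly independent.
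\end{proof}

\subsection{Joint eigenspaces}

Let $R$ be the ring of Witt vectors of $\F$. It is a complete discrete valuation ring that contains $\Z_p$ and has residue field $\F$. Let $z_1,\dots,z_m\in R$ have distinct residues. For each $a$, let $U_a$ be a $\gl_n(R)$-stable lattice in the module $L_{\kappa^{(a)}}$ over the field $R[1/p]$, where $\kappa^{(a)}$ is given by \eqref{kappa}. Put $U=\bigotimes_aU_a$ and $\Sing_\kappa U=U\cap\Sing_\kappa U[1/p]$. The coefficients of $\bD$ preserve these lattices.

\begin{thm}\label{modp}
Let $C=2(m+1)d$ and $C\le n\le p-C$. Then every joint eigenspace of the coefficients of $\bD$ in $\bigoplus_\kappa(\Sing_\kappa U)\otimes_R\F$ is one-dimensional.
\end{thm}
\begin{proof}
Let $\mathcal E$ be a joint eigenspace. By Theorem~\ref{MTV} and Proposition~\ref{forward}, the operator $\check Q^{-1}\bD\check Q$ has the data $(\bar z,\bar\beta)$. This property is preserved by reduction modulo $p$. By Proposition~\ref{backward}, the eigenvalue of $\bD$ on $\mathcal E$ is $D_W$ for some $\kappa$ and some $W\in Y_\kappa(\F)$.

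On $\Sing_\eta U$, the indicial polynomial of $\bD$ at infinity is $\prod_i(\sigma-\epsilon_i(\eta))$, where $0\le\epsilon_i(\eta)<N<p$. Hence $\mathcal E\subset(\Sing_\kappa U)\otimes\F$. In particular, $\kappa$ differs by a constant weight from $\nu_n(\gamma)$ for some $\gamma$ with $|\gamma|\le d$. So each of $\kappa,\kappa^{(1)},\dots,\kappa^{(m)}$ has at least $n-d$ equal entries. The corresponding set of exponents contains $N-2d$ consecutive integers from $[0,N)$, and therefore contains all $j$ with $2d\le j<N-2d$.

Put $c=2md$. Choose $w_1,\dots,w_c\in R$ whose residues differ from each other and from those of the $z_a$. Set
\[
g=\prod_{j=1}^c(u-w_j),\qquad \widehat W=gW\in\Gr(n,N+c)(\F),\qquad \hat\kappa=\kappa+(c^n).
\]
The assumptions of Lemma~\ref{transversal} hold with $b=2d$.

\smallskip
\emph{Step $1$. The ring $A$.} Consider the subscheme $Z=\Omega_{\hat\kappa}(\infty)\cap\bigcap_a\Omega_{\kappa^{(a)}}(z_a)$ of $\Gr(n,N+c)$ over $R$. By Lemma~\ref{transversal}, it is smooth over $R$ at $\widehat W$, of relative dimension $|\hat\kappa|-|\kappa|=nc$. Thus its completed local ring $A$ at $\widehat W$ is regular of dimension $nc+1$.

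Introduce variables $y_{ji}$, $1\le j\le c$, $1\le i\le n$. The group $\Gamma=(S_n)^c$ permutes them, and its order is prime to $p$. The ring $\Lambda=R[[y]]^\Gamma$ is a ring of power series over $R$ in $nc$ elementary symmetric functions, and $R[[y]]$ is a free $\Lambda$-module of finite rank. Let $\mm$ be the maximal ideal of $\Lambda$.

The Wronskian of the tautological space over $A$ is $\prod_ax_a^{|\kappa^{(a)}|}$ times a monic polynomial whose reduction in $\F[u]$ is $g^n$. By Hensel's lemma, this polynomial is uniquely a product of monic polynomials $F_1,\dots,F_c$ such that $F_j$ reduces to $(u-w_j)^n$. The rule
\[
\prod_{i=1}^n(u-w_j-y_{ji})\mapsto F_j(u),\qquad j=1,\dots,c,
\]
defines a local homomorphism $\Lambda\to A$. By the last statement of Lemma~\ref{EH}, the ring $A/\mm A$ is Artinian. Since $\mm$ has $nc+1$ generators, $A/\mm A$ is a complete intersection. In particular, its socle is one-dimensional.

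\smallskip
\emph{Step $2$. The module $\cN$.} Consider the Gaudin model on $U\otimes(R^n)^{\otimes nc}\otimes R[[y]]$, with the vector representations placed at the points $w_j+y_{ji}$. Let $\widehat\bD$ be its operator \eqref{cdet}, expanded in powers of $u^{-1}$. The coefficients of $\widehat\bD$ commute with $\gl_n$. They also commute with $\Gamma$, which permutes the tensor factors and the variables simultaneously. So they act on
\[
\cN=\Big(\Sing_{\hat\kappa}\big(U\otimes(R^n)^{\otimes nc}\big)\otimes_RR[[y]]\Big)^\Gamma.
\]
This is a direct summand of a free $\Lambda$-module of finite rank, hence a free $\Lambda$-module. Let $\cB\subset\End_\Lambda(\cN)$ be the $\Lambda$-algebra generated by the coefficients of $\widehat\bD$.

Let $\omega\in(R^n)^{\otimes n}$ be the antisymmetrization of the product of the standard basis vectors, and put $\Delta=\prod_j\prod_{i<i'}(y_{ji}-y_{ji'})$. The formula $v\mapsto v\otimes\omega^{\otimes c}\Delta$ defines a map $\Sing_\kappa U\to\cN$. Since $|\Gamma|$ is invertible and lattices of singular vectors are saturated, $\cN/\mm\cN$ embeds into $U\otimes(R^n)^{\otimes nc}\otimes H$, where $H=R[[y]]/\mm R[[y]]$ is the coinvariant algebra. In $H$, we have $\Delta\ne0$, because $p>n$, and $y_{ji}\Delta=0$, because $\Delta$ has the top degree.

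It follows that the induced map $(\Sing_\kappa U)\otimes\F\to\cN/\mm\cN$ is injective. On the vectors $v\otimes\omega^{\otimes c}\Delta$, $v\in U$, the $j$-th group of vector representations contributes the scalar matrix $1/(u-w_j)$ to $\mathcal L(u)$. Hence this map intertwines $g\bD g^{-1}$ with $\widehat\bD$. Thus $\mathcal E$ embeds into the joint eigenspace $\widehat{\mathcal E}\subset\cN/\mm\cN$ with the eigenvalue $gD_Wg^{-1}=D_{\widehat W}$.

The ring $\cB$ is finite over the complete local ring $\Lambda$, so it is a product of complete local rings. Let $\cB_0$ be the factor that corresponds to the eigenvalue $D_{\widehat W}$, and let $\cN_0\ne0$ be the corresponding summand of $\cN$. Then $\widehat{\mathcal E}$ is the socle of the $\cB_0$-module $\cN_0/\mm\cN_0$.

\smallskip
\emph{Step $3$. The action of $A$ on $\cN_0$.} Let $\K$ be an algebraic closure of the field of fractions of $R[[y]]$. By Galois descent, $\cN\otimes_\Lambda\K$ is the space of singular vectors of weight $\hat\kappa$ for the Gaudin model over $\K$ with the distinct points $z_a$, $w_j+y_{ji}$. Its Bethe algebra is $\cB\otimes_\Lambda\K$. The ring $\cB$ embeds into this algebra, since $\cN$ is free.

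By Theorem~\ref{MTV}, $\widehat\bD$ is the fundamental operator of a space with a basis
\[
f_i=u^{\epsilon_i(\hat\kappa)}+\sum_jf_{ij}u^j,\qquad f_{ij}\in\cB\otimes_\Lambda\K,
\]
where $j$ runs over the integers $0\le j<\epsilon_i(\hat\kappa)$ that are not exponents at infinity. The equation $\widehat\bD f_i=0$ determines the $f_{ij}$ recursively from the coefficients of $\widehat\bD$. The only denominators are the numbers $\prod_r(j-\epsilon_r(\hat\kappa))$, which are units because $N+c<p$. Hence $f_{ij}\in\cB$, and we obtain a $\cB$-point of $\Omega_{\hat\kappa}(\infty)$. This point lies in the closures of the cells $\Omega_{\kappa^{(a)}}(z_a)$, and its Wronskian is
\[
\prod_ax_a^{|\kappa^{(a)}|}\prod_{j,i}(u-w_j-y_{ji}).
\]
Indeed, these assertions are equalities in $\cB$, and they hold in $\cB\otimes_\Lambda\K$ by Theorem~\ref{MTV}.

The same recursion over $\F$ shows that the closed point of $\Spec\cB_0$ is sent to $\widehat W$. A cell is open in its closure, so $\Spec\cB_0$ is mapped to $Z$. We obtain a local homomorphism $A\to\cB_0$. It is $\Lambda$-linear by the uniqueness in Hensel's lemma. It is surjective, because its image contains the coefficients of $\widehat\bD$.

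\smallskip
\emph{Step $4$. Freeness.} The module $\cN_0$ is finitely generated over $A$ and free over $\Lambda$. Thus the $nc+1$ generators of $\mm$ form an $\cN_0$-regular sequence, and the depth of $\cN_0$ equals $\dim A$. Since $A$ is regular, the Auslander--Buchsbaum formula shows that $\cN_0$ is free over $A$. By Theorem~\ref{MTV}, the nonzero module $\cN_0\otimes_\Lambda\K$ is cyclic over $\cB_0\otimes_\Lambda\K$, and hence over $A\otimes_\Lambda\K$. So $\cN_0$ has rank one.

Therefore, $\cN_0/\mm\cN_0\cong A/\mm A$. By Step~1 and the surjectivity of $A\to\cB_0$, the space $\widehat{\mathcal E}$ is one-dimensional. By Step~2, so is $\mathcal E$. Theorem~\ref{modp} is proved.
\end{proof}

\section{Passage to complex rank}\label{s6}

We use Cassels' embedding theorem \cite{Cas}. It says that if $K$ is a finitely generated field of characteristic zero and $\Sigma\subset K\setminus\{0\}$ is finite, then for infinitely many primes $p$, there is an embedding $K\to\Q_p$ that sends $\Sigma$ into $\Z_p^\times$.

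\begin{lem}\label{cassels}
Let $t\in\C\setminus\Z$, let $C$ be a positive integer, and let $\Sigma\subset\C$ be finite. There are a prime $p$, an integer $n$ with $C<n<p-C$, and an embedding $\Q(t,\bar z,\Sigma)\to\Q_p$ with the following properties. We have $t\in n+p\Z_p$, the numbers $z_a$ lie in $\Z_p$ and have distinct residues, and all nonzero elements of $\Sigma$ are units.
\end{lem}
\begin{proof}
Apply Cassels' theorem to the nonzero numbers among the elements of $\Sigma$, the $z_a$, the $z_a-z_{a'}$, and the $t-j$ with $j\in\Z$, $|j|\le C$. Let $n\in[0,p)$ be the residue of $t$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{s61}

Put $r=\dim M$ and $C=2(m+1)d$. Let $f$ and $\A$ be as in Section~\ref{s3}.

\begin{prop}\label{one}
Every joint eigenspace of $\cB_t$ in $M$ is one-dimensional.
\end{prop}
\begin{proof}
Suppose that the eigenspace with the eigenvalues $\chi_{ij}^{(a)}$ has dimension at least two. Write the matrices $B_{ij}^{(a)}-\chi_{ij}^{(a)}$, $i\le d$, one below another. All minors of size $r-1$ of the resulting matrix vanish. Apply Lemma~\ref{cassels} to the set formed by $f(t)$ and the $\chi_{ij}^{(a)}$ with $i\le d$. The matrix now has entries in $\Z_p$, and its reduction modulo $p$ has a kernel of dimension at least two.

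The homomorphisms $\A\to R$ given by $\tau\mapsto t$ and by $\tau\mapsto n$ are both defined, and they agree modulo $p$. So the operators $B_{ij}^{(a)}$, $i\le d$, at $\tau=n$ have a joint eigenspace of dimension at least two in $M_\A\otimes_\A\F$.

At $\tau=n$, the functor $V\mapsto R^n$ sends each $X_\gamma$, $|\gamma|\le d$, to a lattice in $L_{\nu_n(\gamma)}$. The singular vectors of this lattice form a free $R$-module of rank one. Let $U$ be the image of $X$, with the weights shifted as in \eqref{kappa}. The isomorphism \eqref{decomp} identifies $M_\A\otimes_\A R$ with $\bigoplus_\kappa\Sing_\kappa U$, compatibly with the action of the Bethe algebra. By Theorem~\ref{MTV}, Proposition~\ref{forward}, and Lemma~\ref{finite}, this algebra is generated over $R$ by the operators with $i\le d$. This contradicts Theorem~\ref{modp}.
\end{proof}

\begin{prop}\label{bound}
We have $\dim\cO_t\le r$.
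\end{prop}
\begin{proof}
Suppose not. Since $\cO_t$ is finitely generated, it has a finite-dimensional quotient $S$ with $\dim S>r$. Choose a basis of $S$ that contains $1$ and consists of monomials in the generators $b_{ij}^{(a)}$ with $i\le d$. Apply Lemma~\ref{cassels} to the set formed by $f(t)$, the structure constants of $S$, and the coordinates of these generators.

The structure constants define a $\Z_p$-algebra $S_p$, free of rank $\dim S$ and generated by the $b_{ij}^{(a)}$ with $i\le d$. By Lemma~\ref{finite}, it contains all the other $b_{ij}^{(a)}$. The defining relations of $\cO_t$ hold in $S_p$, since they hold in $S_p[1/p]$. Therefore, the algebra $\bar S=S_p\otimes\F$ is generated by the coefficients of an operator $D$ of order $n$ with the data $(\bar z,\bar\beta)$.

Let $Y$ be the disjoint union of the schemes $Y_\kappa$ over $\F$. Apply Proposition~\ref{backward} to each local factor of $\bar S$. We get a morphism $\Spec\bar S\to Y$ such that $\check QD\check Q^{-1}$ is the pullback of the tautological fundamental operator. Hence the homomorphism $\F[Y]\to\bar S$ is surjective. By Lemma~\ref{EH}, $\dim\F[Y]$ is the number of irreducible summands of $\bigotimes_aL_{\kappa^{(a)}}$. Since $f(n)\ne0$, the isomorphism \eqref{decomp} shows that this number is $r$. Thus $\dim S=\dim\bar S\le r$, a contradiction.
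\end{proof}

By Proposition~\ref{one}, the quotient of $M^*$ by any maximal ideal of $\cB_t$ is one-dimensional. Thus $M^*$ is a cyclic $\cB_t$-module. It is also faithful, so $M^*\cong\cB_t$ and $\dim\cB_t=r$. Corollary~\ref{surj} and Proposition~\ref{bound} now give part~1 of Theorem~\ref{main}.

For $\varphi,\psi\in M_\gamma$, put $\langle\varphi,\psi\rangle=\varphi^*\psi\in\End(X_\gamma)=\C$. The map $*$ identifies $\Hom(X_\gamma,X)$ with $\Hom(X,X_\gamma)$, and $\cD_t$ is semisimple, so this bilinear form is nondegenerate. The elements of $\cB_t$ are fixed by $*$, so they are symmetric with respect to it. Hence $M\cong M^*\cong\cB_t$ as $\cB_t$-modules. This shows that $\cB_t$ is Frobenius and that it is its own centralizer in $\End(M)$, and therefore in $\End(X)$. Part~2 follows.

Finally, every character of $\cB_t$ occurs on an eigenvector of the faithful module $M$. Together with part~1 and Proposition~\ref{one}, this gives part~3. Theorem~\ref{main} is proved.

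\subsection{Operators with bounded poles}

\begin{thm}\label{class}
Let $t\in\C\setminus\Z$, and let $D=\der^t+\sum_{i\ge1}b_i\der^{t-i}$, where $b_i\in\C(u)$ and $b_i=O(u^{-i})$ as $u\to\infty$. The following are equivalent.
\begin{enumerate}\itemsep=0pt
\item[$1.$] For some nonzero polynomial $F$, the operators $FDF$ and $FD^{-1}F$ have polynomial coefficients.
\item[$2.$] For some nonzero rational function $\phi$ and some $\bar z$, $\bar\beta$, the operator $\phi^{-1}D\phi$ is an eigenvalue of $\bD$ on the multiplicity space $M$.
\end{enumerate}
\end{thm}
\begin{proof}
The second property implies the first by (M2) and (M3). Conversely, assume the first property. Replacing $F$ by a multiple, we may take $F=(x_1\cdots x_m)^q$ with $m,q\ge1$. Put $h=2mq$ and $\widetilde D=FDF^{-1}$. As in Lemma~\ref{finite}, the operator $FDF$ has only finitely many nonzero numerical coefficients. All Laurent coefficients of the $b_i$ lie in the ring generated by them and by $t$, $z_a$, $(z_a-z_{a'})^{-1}$.

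Consider the finite set of pairs $(\bar c,\bar\beta)$, where the $c_a$ are integers, $0\le c_a\le h$, and $\big|\beta^{(a)}\big|\le2qh$. Put $\phi_{\bar c}=\prod_ax_a^{c_a}$. By Theorem~\ref{main}, it is enough to show that $\phi_{\bar c}^{-1}\widetilde D\phi_{\bar c}$ has the data $(\bar z,\bar\beta)$ for one of these pairs. Suppose not. Then for each pair, one of the equations expressing this property fails, and its left-hand side is a nonzero number. Apply Lemma~\ref{cassels}, with $C=h$, to these numbers and to the numerical coefficients of $FDF$. After reduction modulo $p$, the property still fails for every pair.

On the other hand, by part~1 of Proposition~\ref{backward}, the reduction of $\widetilde D$ is $D_W$ for some $W\in\Gr(n,n+h)(\F)$. Moreover, $W\in Y_\kappa(\F)$, where now $\kappa^{(a)}$ denotes the partition with $W\in\Omega_{\kappa^{(a)}}(z_a)$. The operator $D_WF^2$ has polynomial coefficients, so $D_W$ maps $x_a^j$ into $\F[[x_a]]$ for $j\ge2q$. Hence the integers $2q,\dots,n-1$ are roots of the indicial polynomial at $z_a$, that is, they are exponents of $W$. Thus at least $n-2q$ entries of $\kappa^{(a)}$ have a common value $c_a$. All entries lie between $0$ and $h$, so $\kappa^{(a)}=\nu_n\big(\beta^{(a)}\big)+(c_a^n)$ with $\big|\beta^{(a)}\big|\le2qh$. By Proposition~\ref{forward}, the operator $\phi_{\bar c}^{-1}D_W\phi_{\bar c}$ has the data $(\bar z,\bar\beta)$. This is a contradiction.
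\end{proof}

\subsection{Real data}

The next theorem is an analog for non-integer order of the reality and transversality theorem of~\cite{MTV2}. As there, reality comes from a positive definite form.

\begin{thm}\label{real}
Let $z_1,\dots,z_m$ be distinct real numbers, and let $t$ be a real non-integer number with $|t|>d-2$. Then $\cB_t$ is diagonalizable on $M$ with simple spectrum. There are exactly $\dim M$ operators of order $t$ with the data $(\bar z,\bar\beta)$, and all of them have real coefficients.
\end{thm}
\begin{proof}
Let $\mathcal W_\tau$ be the real walled Brauer algebra $\End(T)$ with a real parameter $\tau$. It is semisimple for $|\tau|>d-2$ by \cite[Theorem~6.3]{CDDM}. For such $\tau$, the bilinear form $(v,w)=\tr(vw^*)$, where the trace is taken in the regular representation, is symmetric and nondegenerate.

For an integer $\tau\ge d$, the algebra $\mathcal W_\tau$ is an algebra of real matrices, and $*$ is the transposition. If $v\ne0$, then $vv^*$ is diagonalizable with nonnegative eigenvalues, not all zero. So the form is positive definite. By continuity, it is positive definite for all $\tau>d-2$. Changing the signs of the standard generators, the simple transpositions and the contraction, gives an isomorphism $\mathcal W_\tau\cong\mathcal W_{-\tau}$ that commutes with $*$. Hence the form is also positive definite for $\tau<2-d$.

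The elements $B_{ij}^{(a)}$ belong to $\mathcal W_t$ and are fixed by $*$. Left multiplication by each of them is therefore self-adjoint. So they are semisimple with real eigenvalues, and the same holds for their action on $M$. It remains to apply Theorem~\ref{main}.
\end{proof}

\begin{exmp}
Let $X=V\otimes V\otimes V^*$ and $\bar z=(1,-1,0)$, so that $d=3$. The Gaudin Hamiltonian at $z_3$ is the difference of the two contractions. It differs from $-B_{21}^{(3)}$ by a real scalar. In the basis of diagrams of $\Hom(V,X)$, its matrix is
\[
\begin{pmatrix}t&1\\-1&-t\end{pmatrix},
\]
with the eigenvalues $\pm\sqrt{t^2-1}$. They are not real for $0<|t|<1$. Thus the bound in Theorem~\ref{real} is sharp in this case.
\end{exmp}

\appendix
\section{Wronskian formulas}\label{app}

Let $S$ be a commutative ring, and let $f_i\in x^{\sigma_i}(1+xS[[x]])$, $i=1,\dots,n$, where the $\sigma_i$ are integers whose pairwise differences are invertible in $S$. The Vandermonde formula gives
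\begin{equation}\label{A1}
\Wr(f_1,\dots,f_n)\in\prod_{i<j}(\sigma_j-\sigma_i)\cdot x^{\sigma_1+\dots+\sigma_n-n(n-1)/2}\,(1+xS[[x]]).
\end{equation}
So the Wronskian is invertible in $S((x))$, and there is a unique operator $D=\der^n+\sum_{i=1}^nb_i\der^{n-i}$ that annihilates $f_1,\dots,f_n$. By Cramer's rule, $b_i$ is, up to sign, the ratio of two determinants. The denominator is the Wronskian, and the total order of derivatives in the numerator is larger by $i$. Hence $b_i\in x^{-i}S[[x]]$.

For any monic differential operator with the last property, the \emph{indicial polynomial} is
\[
I(\sigma)=\sum_{i=0}^n\big(x^ib_i\big)\big|_{x=0}\;\sigma(\sigma-1)\cdots(\sigma-n+i+1),
\]
so that $Dx^j=I(j)x^{j-n}+(\text{higher powers of }x)$. In our case, $I(\sigma)=\prod_i(\sigma-\sigma_i)$. The same statements hold at infinity, with series in $u^{-1}$.

Define $g_1,\dots,g_n$ by $\sum_if_i^{(j)}g_i=\delta_{j,n-1}$, $j=0,\dots,n-1$. Then
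\begin{equation}\label{A2}
D^{-1}=\sum_{i=1}^nf_i\,\der^{-1}g_i,\qquad g_i\in x^{n-1-\sigma_i}S[[x]].
\end{equation}
Indeed, induction on $j$ gives $\der^j\sum_if_i\der^{-1}g_i=\sum_if_i^{(j)}\der^{-1}g_i+\delta_{jn}$ for $0\le j\le n$, which implies the first formula. Up to sign, $g_i$ is the Wronskian of the functions $f_j$, $j\ne i$, divided by $\Wr(f_1,\dots,f_n)$. So the second formula follows from \eqref{A1}.

\end{document}
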